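\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title[Monotonicity of the second Dirichlet eigenvalue]{The second Dirichlet eigenvalue decreases as a spherical obstacle moves outwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the second Dirichlet eigenvalue of a ball of $\R^n$ with a spherical obstacle is a strictly decreasing function of the distance between the centers, for all radii and all $n\ge2$. El Soufi and Kiwan \cite{EK} had shown that the concentric position is the maximizer. For an eccentric shell, we prove that this eigenvalue has multiplicity exactly $n-1$ and that the nodal sets are the sections by hyperplanes through both centers.

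These facts follow from a description of the second eigenspace for a class of domains that includes every ball with at most $n-1$ spherical holes. The results also hold in the sphere $\Sp^n$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega$ be a bounded domain of $\R^n$, $n\ge 2$. We write
$$\lambda_1(\Omega)<\lambda_2(\Omega)\le\lambda_3(\Omega)\le\cdots$$
for the eigenvalues, counted with multiplicity, of the problem
$$\Delta u=-\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
Fix $R_1>R_0>0$. Let $B_1$ be the open ball of radius $R_1$ about the origin $O$, and $B_0(t)$ the open ball of radius $R_0$ about $C(t)=(t,0,\dots,0)$. Set
$$\Omega(t)=B_1\setminus \bar B_0(t),\qquad \lambda_k(t)=\lambda_k(\Omega(t)).$$
The obstacle touches $\partial B_1$ from inside when $t=R_1-R_0$, and it has left $B_1$ when $t$ reaches $T:=R_0+R_1$.

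The behavior of $\lambda_1(t)$ is classical. Hersch \cite{H} proved that in the plane it is largest at $t=0$. Harrell, Kr\"oger and Kurata \cite{HKK} and Kesavan \cite{K} proved that it is strictly decreasing on $[0,R_1-R_0)$ in every dimension; see \cite{AA} for space forms and \cite{AK} for a proof by polarization.

For the second eigenvalue, El Soufi and Kiwan \cite{EK} obtained
\begin{equation}\label{old}
\lambda_2(t)<\lambda_2(0)\qquad(0<t<R_1-R_0).
\end{equation}
They considered the lowest eigenvalue $\lambda_1^-(t)$ having an eigenfunction that is anti-invariant (odd) under $x_n\mapsto -x_n$. They proved that $\lambda_1^-(t)$ is decreasing and that the inequality $\lambda_2(t)\le\lambda_1^-(t)$ is an equality at $t=0$, where variables separate (see also Li \cite{L}). Djitte and Jarohs \cite{DJ} applied this scheme to the fractional Laplacian on thin shells. It gives no lower bound for $\lambda_2(t)$, so it does not compare two eccentric positions. Monotonicity was recently established for the first positive Steklov eigenvalue \cite{DZ}, but we know of no such result for $\lambda_2(t)$. Our main theorem provides it.

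\begin{theorem}\label{main}
For all $n\ge2$ and $R_1>R_0>0$, the function $t\mapsto\lambda_2(t)$ is strictly decreasing on $[0,T]$. Moreover, for $0<t<T$,
$$\lambda_1^-(t)=\lambda_2(t)=\dots=\lambda_n(t)<\lambda_{n+1}(t),$$
and the nodal sets of the second eigenfunctions are exactly the sections of $\Omega(t)$ by the hyperplanes containing $O$ and $C(t)$.
\end{theorem}

In particular, among obstacles of radius $R_0$ contained in $B_1$, those tangent to $\partial B_1$ are the only minimizers of $\lambda_2$. The monotonicity of $\lambda_2,\dots,\lambda_n$ does not extend to $\lambda_{n+1}$, for which even the analogue of \eqref{old} is false (Proposition \ref{sharp}).

The main point is to show that no sign-changing invariant (even) eigenfunction has its eigenvalue below $\lambda_1^-$. We obtain this from a hidden convexity of $\Omega(t)$. Consider the map
$$\Phi(x)=(x_1,\dots,x_{n-1},|x|^2).$$
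We call a bounded open set $\Omega$ \emph{admissible} if it meets $\{x_n=0\}$ and $\Omega=\Phi^{-1}(K)$ for some open convex set $K\subset\R^n$. A ball centered on $\{x_n=0\}$ is the preimage of a half-space, and so is its exterior. Hence $\Omega(t)$ is admissible. Geometrically, $\Phi$ sends the Poincar\'e half-space to a projective model, so $\Omega^+:=\Omega\cap\{x_n>0\}$ is hyperbolically convex.

\begin{theorem}\label{general}
If $\Omega$ is admissible, then
$$\lambda_2(\Omega)=\lambda_1(\Omega^+).$$
Moreover, there is a positive function $g$ on $\Omega$ such that every second eigenfunction has the form $g\ell$, with $\ell$ an affine function.
\end{theorem}

The theorem applies to a ball with any number of spherical holes, provided all the centers, including that of the ball, lie in a hyperplane. This is automatic when there are at most $n-1$ holes. In these domains the second nodal set is flat, and so reaches the boundary. Kiwan \cite{Ki} obtained results of this last kind for certain symmetric doubly connected plane domains. For general doubly connected domains, the nodal line may be closed \cite{FL}.

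The proof has two parts. Write the first anti-invariant eigenfunction as $x_ng$. In Section \ref{s2} we show that $\log g$ is concave in the coordinates $\Phi$. This is an analogue of the theorem of Brascamp and Lieb \cite{BL}, and we use the envelope method of Alvarez, Lasry and Lions \cite{ALL}; see also Korevaar \cite{Ko}, and \cite{KST} for concavity with respect to a conformal metric. In Section \ref{s3} we divide an invariant eigenfunction by $g$ and derive a Bochner-type identity for an indefinite quadratic expression in the quotient and its gradient. Combining log-concavity with a gradient estimate for a quotient of eigenfunctions goes back to Singer, Wong, Yau and Yau \cite{SWYY}. Theorem \ref{main} is deduced in Section \ref{s4}.

The method also works for geodesic balls of the unit sphere. With the notation made precise in Section \ref{s5}, we have the following result.

\begin{theorem}\label{sphere}
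Theorem \ref{main} holds in $\Sp^n$ for all $0<R_0<R_1<\pi$, with
$T=\min\{R_0+R_1,\,2\pi-R_0-R_1\}$ and with great hyperspheres in place of hyperplanes.
\end{theorem}

Inequality \eqref{old} is proved in \cite{EK} for the hyperbolic space too. We do not obtain monotonicity there; Remark \ref{hyp} shows which step fails.

\section{Concavity of the first anti-invariant eigenfunction}\label{s2}

To avoid repeating computations for the sphere, we keep the curvature $\kappa$ in the formulas. Until Section \ref{s5}, $\kappa=0$.

Put $\rho=x_n$ and $X=\nabla\rho/\rho$, and let $I$ denote the metric tensor. Then
\begin{equation}\label{rho}
\nabla^2\rho=-\kappa\rho I,\qquad \nabla X=-\kappa I-X\otimes X,\qquad |X|^2=\rho^{-2}-\kappa .
\end{equation}
We have $\rho^2=r\circ\Phi$, where $r(z)=z_n-z_1^2-\dots-z_{n-1}^2$. For $p\in\R^n$ let $\Phi_p=p\cdot\Phi$. At a point $x$ with $\rho>0$ and $\Phi(x)=z$, set
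$$a_z(p):=|\nabla\Phi_p|^2=p_1^2+\dots+p_{n-1}^2+4p_n\,(p\cdot z),\qquad b_z(p):=X\cdot\nabla\Phi_p=2p_n .$$
We identify the positive definite form $a_z$ with its matrix. We shall use the following properties.
\begin{itemize}
\item[(A)] The function $r$ is concave, and $\Phi$ is a diffeomorphism from $\{\rho>0\}$ onto $\{r>0\}$.
\item[(B)] For fixed $p$, $a_z(p)$ is a concave function of $p\cdot z$ alone, and $b_z(p)$ is affine in $z$.
\item[(C)] $\nabla^2\Phi_p=b_z(p)\,I$.
\end{itemize}
Let $D$ denote differentiation in $z$. By (C) and the chain rule,
\begin{equation}\label{chain}
\nabla^2(f\circ\Phi)-\big(X\cdot\nabla(f\circ\Phi)\big)I=D^2f(d\Phi,d\Phi).
\end{equation}

Let $\Omega=\Phi^{-1}(K)$ be admissible; we may take $K$ bounded. The set $K^+:=\Phi(\Omega^+)=K\cap\{r>0\}$ is convex, so $\Omega^+$ and $\Omega$ are connected. We denote by $\lambda_k^+$ and $\lambda_k^-$ the eigenvalues on invariant and anti-invariant functions. Odd reflection identifies the anti-invariant eigenfunctions with the Dirichlet eigenfunctions of $\Omega^+$. Thus
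$$\Lambda:=\lambda_1^-(\Omega)=\lambda_1(\Omega^+)$$
has, up to scaling, a single anti-invariant eigenfunction $\phi$, which we take positive in $\Omega^+$. Since the first eigenfunction of $\Omega$ is invariant,
\begin{equation}\label{min}
\lambda_2(\Omega)=\min\{\Lambda,\lambda_2^+(\Omega)\}.
\end{equation}
The function $g:=\phi/\rho$ is invariant and real analytic in $\Omega$. It is positive, by Hopf's lemma on $\Omega\cap\{x_n=0\}$, and it satisfies
\begin{equation}\label{eqg}
\Delta g+2X\cdot\nabla g+(\Lambda-n\kappa)g=0 .
\end{equation}

We call $\Omega$ \emph{regular} if $K=\{F<c\}$, where $F$ is smooth near $\bar K$ and $c$ is a regular value of $F\circ\Phi$.

\begin{lemma}\label{lift}
If $\Omega$ is regular, then $g\in C^\infty(\bar\Omega)$, and $g=0$, $\nabla g\ne0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Write $x=(x',x_n)$ and consider the $(n+2)$-dimensional domain
$$\hat\Omega=\{(x',w)\ ;\ w\in\R^3,\ (x',|w|)\in\Omega\}.$$
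Its boundary is smooth, since $F(\Phi(x',|w|))$ is smooth and has $c$ as a regular value. Its first eigenfunction $G>0$ is radial in $w$ and smooth up to the boundary, where $\nabla G\neq0$ by Hopf's lemma. The function $\tilde g(x)=G(x',x_n,0,0)$ satisfies $\Delta\tilde g+2X\cdot\nabla\tilde g=-\lambda_1(\hat\Omega)\tilde g$. Hence $\rho\tilde g$ is a positive Dirichlet eigenfunction of $\Omega^+$, and $\tilde g$ is a multiple of $g$. Finally, $|\nabla\tilde g|=|\nabla G|$ by symmetry.
\end{proof}

\begin{proposition}\label{concave}
If $\Omega$ is regular, then $\psi:=\log g$ satisfies
$$\nabla^2\psi\le(X\cdot\nabla\psi)\,I\quad\text{in }\Omega^+ .$$
\end{proposition}

\begin{proof}
By \eqref{chain}, we must show that $\psi\circ\Phi^{-1}$ is concave on $K^+$. Fix $\alpha\in(0,1)$. For any function $f$ on $K^+$, formulas \eqref{rho} and \eqref{chain} show that $v=\rho^\alpha e^{f\circ\Phi}$ satisfies
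\begin{equation}\label{op}
\frac{\Delta v+\Lambda v}{v}=\tr(a_zD^2f)+E(z,Df)
\end{equation}
wherever $f$ has a second order Taylor expansion. Here
$$E(z,p)=a_z(p)+(n+2\alpha)b_z(p)-\alpha(1-\alpha)\Big(\frac1{r(z)}-\kappa\Big)-\alpha n\kappa+\Lambda .$$
By (A) and (B), $E$ is concave in $z$.

From now on, $f$ is defined by $\phi=\rho^\alpha e^{f\circ\Phi}$, so that \eqref{op} vanishes. Since $e^{f\circ\Phi}=\rho^{1-\alpha}g$, we have $f\to-\infty$ at $\partial K^+$. It suffices to prove that $f$ is concave, and then to let $\alpha\to1$. Scale $\phi$ so that $\max f=0$, and put
$$f^*(z)=\sup\big\{(1-s)f(z_0)+sf(z_1)\ ;\ z=(1-s)z_0+sz_1,\ z_i\in K^+,\ 0\le s\le1\big\}.$$
Then $f\le f^*\le0$, and we want to show that $f^*=f$. By symmetry, the supremum may be restricted to triples $(z_0,z_1,s)$ with $s\le\frac12$.

\smallskip
\emph{Step 1: properties of $f^*$.} The distance $d$ to $\partial K^+$ is concave on $K^+$, so these triples satisfy $d(z_0)\le2d(z)$. Therefore $f^*(z)\le\frac12\sup\{f(y)\,;\,d(y)\le2d(z)\}$, and $f^*\to-\infty$ at $\partial K^+$.

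Let $U\subset K^+$ be a ball about a given point, with $f>-m$ on $U$. For $z\in U$, only the triples with $z_0$ in the compact set $L=\{f\ge-2m\}$ matter. Shrink $U$ so that $2\operatorname{diam}U<\min_Ld$. Each of these triples defines a function
$$y\mapsto(1-s)f\Big(z_0+\frac{y-z}{1-s}\Big)+sf(z_1)$$
on $U$ that lies below $f^*$. These functions have uniformly bounded Hessians, and their supremum is $f^*$. Hence $f^*$ is locally semiconvex. By Alexandrov's theorem, it has a second order Taylor expansion almost everywhere.

If $f^*(z)>f(z)$, the supremum is attained, with $s>0$ and $z_0\ne z_1$. Indeed, $s$ stays away from $0$ along a maximizing sequence: otherwise $z_0\to z$ along a subsequence, and $f\le0$ would give $f^*(z)\le f(z)$. So $f(z_0)$ and $f(z_1)$ are bounded below, and both points stay in a compact set.

\smallskip
\emph{Step 2: $f^*$ is a subsolution.} Suppose that $f^*$ has a second order expansion at $z$, with gradient $p$ and Hessian $N$. We claim that
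\begin{equation}\label{sub}
\tr(a_zN)+E(z,p)\ge0 .
\end{equation}
If $f^*(z)=f(z)$, then $p=Df(z)$ and $N\ge D^2f(z)$, and the claim follows. Otherwise, take a maximizing triple and put $e=z_1-z_0$ and $N_i=D^2f(z_i)$. The function
$$J(y_0,y_1,\sigma)=f^*\big((1-\sigma)y_0+\sigma y_1\big)-(1-\sigma)f(y_0)-\sigma f(y_1)$$
is nonnegative and vanishes at $(z_0,z_1,s)$. Its first derivatives give
$$Df(z_0)=Df(z_1)=p,\qquad f(z_1)-f(z_0)=p\cdot e .$$
Thus a single affine function is tangent to $f$ at $z_0$ and $z_1$, and to $f^*$ at $z$. Subtracting it from both $f$ and $f^*$ does not change $J$.

Let $\xi,\xi_0,\xi_1$ be vectors that are congruent modulo $\R e$, and write $\xi=(1-s)\xi_0+s\xi_1+\eta e$. Expanding $J(z_0+\tau\xi_0,z_1+\tau\xi_1,s+\tau\eta)$ to order $\tau^2$, we get
\begin{equation}\label{three}
N(\xi,\xi)\ge(1-s)N_0(\xi_0,\xi_0)+sN_1(\xi_1,\xi_1).
\end{equation}

By (B), the three forms $a_y$, $y\in\{z,z_0,z_1\}$, have the same restriction to $e^\perp$. Choose a basis $p^1,\dots,p^{n-1}$ of $e^\perp$ that is orthonormal for this restriction. For each $y$, complete it to an $a_y$-orthonormal basis of $\R^n$, and let $\xi^y_1,\dots,\xi^y_n$ be the dual basis. Then $a_y=\sum_j\xi_j^y\otimes\xi_j^y$. The class of $\xi_j^y$ modulo $\R e$ is determined by the numbers $p^i\cdot\xi_j^y=\delta_{ij}$, $i<n$, so it does not depend on $y$. Summing \eqref{three} over $j$ yields
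$$\tr(a_zN)\ge(1-s)\tr(a_{z_0}N_0)+s\tr(a_{z_1}N_1)=-(1-s)E(z_0,p)-sE(z_1,p).$$
The concavity of $E$ now gives \eqref{sub}.

\smallskip
\emph{Step 3: conclusion.} The function $v=\rho^\alpha e^{f^*\circ\Phi}$ is locally semiconvex in $\Omega^+$ and tends to $0$ at $\partial\Omega^+$. By \eqref{op} and \eqref{sub}, $\Delta v+\Lambda v\ge0$ almost everywhere. This also holds in the sense of distributions, because the singular part of the Hessian of a semiconvex function is nonnegative. Testing with the compactly supported Lipschitz function $(v-\varepsilon)_+$ gives
$$\int_{\Omega^+}|\nabla(v-\varepsilon)_+|^2\le\Lambda\int_{\Omega^+}v^2 .$$
Letting $\varepsilon\to0$, we see that $v$ belongs to $W_0^{1,2}(\Omega^+)$ and minimizes the Rayleigh quotient. So $v$ is a multiple of $\phi$, that is, $f^*-f$ is constant. Both functions have maximum $0$, hence $f^*=f$.
\end{proof}

\section{The invariant eigenfunctions and proof of Theorem \ref{general}}\label{s3}

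Let $\Omega$ be admissible and let $u$ be an eigenfunction with eigenvalue $\lambda$. Put $\delta=\lambda-\Lambda$, and define on $\Omega^+$
$$h=\frac ug,\qquad Y=\nabla h-hX,\qquad Q=\nabla^2h+\kappa hI,\qquad P=|Y|^2-\frac{h^2}{\rho^2}.$$
In view of \eqref{eqg}, the equation for $u$ reads
\begin{equation}\label{eqh}
\tr Q=-2\nabla\psi\cdot Y-\delta h .
\end{equation}

\begin{lemma}\label{positive}
If $u$ changes sign in $\Omega^+$, then $P>0$ somewhere in $\Omega^+$.
\end{lemma}

\begin{proof}
With $H=h/\rho$, we have $P=\rho^2|\nabla H|^2-H^2$. If $P\le0$ everywhere, then $|\nabla H|\le|H|/\rho$. Since $H$ has a zero in the connected set $\Omega^+$, Gronwall's lemma along paths gives $H\equiv0$, which is absurd.
\end{proof}

\begin{lemma}\label{bochner}
In $\Omega^+$ one has
$$\frac{\dv(\phi^2\nabla P)}{2\phi^2}+\delta P=|Q|^2+2\Big((X\cdot\nabla\psi)|Y|^2-\nabla^2\psi(Y,Y)\Big).$$
\end{lemma}

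\begin{proof}
Let $\beta=X\cdot\nabla h+\kappa h$ and $A=Q-\beta I$. From \eqref{rho} we get
$$P=|\nabla h|^2-2\beta h+\kappa h^2=Y\cdot\nabla h-\beta h$$
and, for every vector $\xi$,
$$\nabla\beta=AX,\qquad\nabla P=2AY,\qquad\nabla_\xi Y=Q\xi-(Y\cdot\xi)X .$$
Since the Ricci tensor is $(n-1)\kappa I$, we have $\dv Q=\nabla\tr Q$, and so $\dv A=\nabla\tr Q-AX$. It follows that
$$\tfrac12\Delta P=\dv(AY)=Y\cdot\nabla\tr Q-\beta\tr Q+|Q|^2-2A(X,Y).$$
By \eqref{eqh}, the first two terms on the right are
\begin{align*}
Y\cdot\nabla\tr Q&=-2\nabla^2\psi(Y,Y)-2Q(\nabla\psi,Y)+2(X\cdot\nabla\psi)|Y|^2-\delta\,Y\cdot\nabla h,\\
-\beta\tr Q&=2\beta\,\nabla\psi\cdot Y+\delta\beta h .
\end{align*}
Therefore
$$\tfrac12\Delta P+2A(X+\nabla\psi,Y)+\delta P=|Q|^2+2(X\cdot\nabla\psi)|Y|^2-2\nabla^2\psi(Y,Y).$$
It remains to note that $2A(X+\nabla\psi,Y)=\nabla\log\phi\cdot\nabla P$.
\end{proof}

\begin{proposition}\label{estimate}
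Let $\Omega$ be regular and let $u$ be invariant, with $\int_\Omega u^2=1$. Then
\begin{equation}\label{key}
\int_{\{P>0\}}\phi^2|Q|^2\le(\lambda-\Lambda)\int_\Omega\phi^2P_+
\qquad\text{and}\qquad\int_\Omega\phi^2P_+\le c\,(1+\lambda),
\end{equation}
where $c$ depends only on an upper bound for $|\rho|$ on $\Omega$.
\end{proposition}

\begin{proof}
By Lemma \ref{lift}, $h\in C^\infty(\bar\Omega)$. As $h$ is invariant, $\nabla\rho\cdot\nabla h$ is anti-invariant, hence smoothly divisible by $\rho$. So $\beta$ and $P$ are smooth invariant functions on $\bar\Omega$. Lemma \ref{bochner} and Proposition \ref{concave} give
$$\tfrac12\dv(\phi^2\nabla P)+\delta\phi^2P\ge\phi^2|Q|^2$$
in $\Omega^+$, and then in $\Omega$ by symmetry and continuity. Multiply by $\min\{P_+/\varepsilon,1\}$ and integrate by parts. There is no boundary term, since $\phi=0$ on $\partial\Omega$, so the divergence term makes a nonpositive contribution. Letting $\varepsilon\to0$ proves the first inequality.

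For the second, observe that $\phi^2P_+\le|\phi Y|^2=|\phi\nabla h-u\nabla\rho|^2$. Moreover, since $\Delta\phi=-\Lambda\phi$ and $\phi h=\rho u$,
\[\int_\Omega\phi^2|\nabla h|^2=\int_\Omega|\nabla(\rho u)|^2-\Lambda\int_\Omega\rho^2u^2\le2+2\lambda\sup_\Omega\rho^2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose first that $\Omega$ is regular. An invariant eigenfunction for $\lambda_2^+$ changes sign in $\Omega^+$. Lemma \ref{positive} and \eqref{key} then give $\lambda_2^+\ge\Lambda$.

In general, choose a smooth convex function $F$ on $K$ that tends to $+\infty$ at $\partial K$, for instance the volume of the polar body of $K-z$. By Sard's theorem, there are $c_j\uparrow\infty$ such that the sets $\Omega_j=\{F\circ\Phi<c_j\}$ are regular admissible domains. They exhaust $\Omega$, so $\lambda_k^\pm(\Omega_j)\to\lambda_k^\pm(\Omega)$ by the min-max principle. Hence $\lambda_2^+(\Omega)\ge\Lambda$, and $\lambda_2(\Omega)=\Lambda$ by \eqref{min}.

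By Rellich's theorem and interior estimates, we may pass to a subsequence along which orthonormal eigenbases of $\Omega_j$, in each parity class, converge to orthonormal eigenbases of $\Omega$ in $L^2$ and in $C^\infty_{\rm loc}(\Omega)$. The second eigenspace of $\Omega$ is then spanned by $\phi=gx_n$ and by the invariant limits $u=\lim u_j$ with eigenvalue $\Lambda$, if there are any.

For such a limit, apply \eqref{key} to $u_j$ on $\Omega_j$. The right-hand side of the first inequality tends to $0$. By Fatou's lemma, the tensor $Q$ associated with $u$ vanishes on the open set $\{P>0\}\cap\Omega^+$, which is nonempty by Lemma \ref{positive}. By analyticity, $Q=0$ in $\Omega^+$. Thus $h$ coincides there with an affine function $\ell$, and $u=g\ell$ throughout $\Omega$, again by analyticity.
\end{proof}

The next lemma restricts the functions $\ell$ that can occur.

\begin{lemma}\label{centers}
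Let $\Omega$ be admissible and let $g\ell$ be a second eigenfunction. Suppose that, near a boundary point $x$ with $x_n>0$, $\Omega$ coincides with the interior or the exterior of a ball centered at $C\in\{x_n=0\}$. Then $\ell(C)=0$.
\end{lemma}

\begin{proof}
Here $Q=0$ and $\delta=0$, so \eqref{eqh} gives $\nabla g\cdot(\rho\nabla\ell-\ell\nabla\rho)=0$. The function $g$ is smooth up to the boundary near $x$, and $\nabla g(x)$ is a nonzero multiple of $x-C$ by Hopf's lemma. Finally, $(x-C)\cdot(\rho\nabla\ell-\ell\nabla\rho)=-\rho\,\ell(C)$.
\end{proof}

\section{Motion of the obstacle and proof of Theorem \ref{main}}\label{s4}

For $0\le t<T$, both spheres contribute to the boundary. More precisely:
\begin{itemize}
\item[(i)] $\Omega^+(t)$ coincides with $B_1$ near some point of $\partial B_1$ with $x_n>0$;
\item[(ii)] $\Omega^+(t)$ coincides with the exterior of $B_0(t)$ near some point of $\partial B_0(t)$ with $x_n>0$.
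\end{itemize}

On $(0,R_1-R_0)$, the following proposition is due to El Soufi and Kiwan \cite{EK}. To include tangent and protruding obstacles, we argue by polarization, as in \cite{AK}.

\begin{proposition}\label{mono}
The function $t\mapsto\lambda_1^-(t)$ is strictly decreasing on $[0,T]$.
\end{proposition}

\begin{proof}
Let $0\le t<t'\le T$. Let $x\mapsto x^*$ be the reflection that exchanges $C(t)$ and $C(t')$; it preserves $x_n$. Let $Z$ be the set of points at least as close to $C(t)$ as to $C(t')$. It contains $O$ in its interior.

Let $\phi$ be the positive first eigenfunction of $\Omega^+(t)$, extended by zero. It is continuous, because $\Omega^+(t)$ satisfies an exterior ball condition. Put $\phi^*(x)=\phi(x^*)$, and define $w=\max\{\phi,\phi^*\}$ on $Z$ and $w=\min\{\phi,\phi^*\}$ elsewhere. Then $w$ is a continuous $W^{1,2}$ function with the same $L^2$ norm and the same energy as $\phi$ (see \cite{BS}).

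If $x\in Z\setminus B_1$, then $x^*\notin B_1$. If $x\in\bar B_0(t')$, then $x^*\in\bar B_0(t)$, and also $x\in\bar B_0(t)$ when $x\in Z$. Hence $w$ vanishes outside $\Omega^+(t')$, and $\lambda_1^-(t')\le\lambda_1^-(t)$.

Suppose that equality holds. Then $w$ is a first eigenfunction of $\Omega^+(t')$, so it is positive and analytic there. On some nonempty open subset of $\Omega^+(t')$, it agrees with one of $\phi$, $\phi^*$. Let $W$ be the positivity set of that function, so that $W=\Omega^+(t)$ or $W=\Omega^+(t)^*$. The set $W\cap\Omega^+(t')$ is connected, since its image under $\Phi$ is convex. The two functions therefore agree on all of it. By continuity, this set is relatively closed in both $W$ and $\Omega^+(t')$, whence $W=\Omega^+(t')$.

Thus $\Omega^+(t)$ is the upper half of $B_1\setminus\bar B_0(t')$ or of $B_1^*\setminus\bar B_0(t)$. The first possibility contradicts (ii). The second contradicts (i), as $B_1^*\ne B_1$.
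\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{general} gives $\lambda_2(t)=\lambda_1^-(t)$ on $[0,T]$, and monotonicity follows from Proposition \ref{mono}.

Let $0<t<T$. By Theorem \ref{general} and Lemma \ref{centers}, every second eigenfunction has the form $g\ell$ with $\ell(O)=\ell(C(t))=0$. Conversely, let $\ell\not\equiv0$ vanish at $O$ and $C(t)$. Composing $gx_n$ with an isometry that fixes these two points, we obtain a second eigenfunction with nodal set $\Omega(t)\cap\{\ell=0\}$. By Theorem \ref{general}, it is a multiple of $g\ell$. Hence $gx_2,\dots,gx_n$ form a basis of the second eigenspace.
\end{proof}

\begin{remark}\label{holes}
Remove from a ball finitely many disjoint closed balls contained in it. Suppose that all the centers, including that of the large ball, span an affine subspace of dimension $d\le n-1$. The preceding argument shows that $\lambda_2$ has multiplicity exactly $n-d$.

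Theorem \ref{general} also covers every ellipsoid $\{\sum x_i^2/l_i^2<1\}$ with $l_n=\max_i l_i$. Indeed, this is the preimage of the convex set $\{\sum_{i<n}(l_i^{-2}-l_n^{-2})z_i^2+l_n^{-2}z_n<1\}$.
\end{remark}

\begin{proposition}\label{sharp}
Fix $R_1$ and $t\in(0,R_1)$. If $R_0$ is small enough, then $\lambda_{n+1}(t)>\lambda_{n+1}(0)$.
\end{proposition}

\begin{proof}
The eigenspace of $\mu=\lambda_2(B_1)$ has an orthonormal basis $gx_1,\dots,gx_n$ with $g>0$, and $\mu'=\lambda_{n+2}(B_1)>\mu$. Let $\chi$ be a radial cutoff that vanishes for $|x|\le R_0$, equals $1$ for $|x|\ge2R_0$, and satisfies $|\nabla\chi|\le2/R_0$. For $v=\chi gx_n$,
$$\int|\nabla v|^2-\mu\int v^2=\int g^2x_n^2|\nabla\chi|^2=O(R_0^n).$$
By Remark \ref{holes} with $d=0$, it follows that $\lambda_{n+1}(0)=\lambda_1^-(0)\le\mu+O(R_0^n)$.

Now consider the span of the first $n+1$ eigenfunctions of $\Omega(t)$, extended by zero. It contains a unit vector $v$ orthogonal to $gx_2,\dots,gx_n$ and to the first eigenfunction of $B_1$. Write $v=\gamma gx_1+w$, with $w$ orthogonal to $gx_1$. For a fixed Sobolev exponent $q>2$,
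$$\lambda_{n+1}(t)-\mu\ge\int|\nabla w|^2-\mu\int w^2\ge\Big(1-\frac\mu{\mu'}\Big)\int|\nabla w|^2\ge c\,\|w\|_{L^q}^2 .$$
Here and below, $c$ denotes positive constants independent of $R_0$. If $|\gamma|\le\frac12$, then $\|w\|_{L^2}^2\ge\frac34$. If $|\gamma|>\frac12$, then $|w|=|\gamma gx_1|\ge c$ on $B_0(t)$. In both cases $\lambda_{n+1}(t)-\mu\ge cR_0^{2n/q}$. Since $2n/q<n$, the result follows.
\end{proof}

\section{Domains in the sphere}\label{s5}

Let $\Sp^n$ be the unit sphere of $\R^{n+1}$, with coordinates $x_0,\dots,x_n$, and let $\kappa=1$. The balls $B_1$ and $B_0(t)$ are now the geodesic balls of radii $R_1$ and $R_0$ about $O=(1,0,\dots,0)$ and $C(t)=(\cos t,\sin t,0,\dots,0)$. We keep $\rho=x_n$ and take
$$\Phi(x)=(x_0,\dots,x_{n-1}),\qquad r(z)=1-|z|^2 .$$
Admissible sets are defined as before, with boundedness replaced by $\bar\Omega\ne\Sp^n$. A ball centered on $\{x_n=0\}$ and its exterior are again preimages of half-spaces.

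\begin{proposition}\label{gensphere}
Theorem \ref{general} and Lemma \ref{centers} hold in $\Sp^n$, with $\ell$ the restriction of a linear function on $\R^{n+1}$.
\end{proposition}

\begin{proof}
For $p,p'\in\R^{n+1}$, one has on $\Sp^n$
$$\nabla^2(p\cdot x)=-(p\cdot x)I,\qquad\nabla(p\cdot x)\cdot\nabla(p'\cdot x)=p\cdot p'-(p\cdot x)(p'\cdot x).$$
These identities give \eqref{rho}, together with
$$a_z(p)=|p|^2-(p\cdot z)^2,\qquad b_z(p)=-p\cdot z\qquad(p\in\R^n).$$
So (A), (B) and (C) hold. In Lemma \ref{lift}, $\hat\Omega$ is now a domain of $\Sp^{n+2}$. The Laplacian of $\Sp^{n+2}$ acts on functions that are radial in $w$ as $\Delta+2X\cdot\nabla$, and the proof is unchanged.

The computations of Sections \ref{s2} and \ref{s3} were made for general $\kappa$. On a connected open subset of $\Sp^n$, the solutions of $\nabla^2h+hI=0$ are the linear functions, since a solution is determined by its value and gradient at one point. This proves Theorem \ref{general}. In Lemma \ref{centers}, the normal direction is $\nabla(C\cdot x)$, and
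\[\nabla(C\cdot x)\cdot(\rho\nabla\ell-\ell\nabla\rho)=\rho\,\ell(C).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Note that $T\le\pi$. For $t<T$, the sphere $\partial B_1$ has a point at distance $\min\{R_1+t,2\pi-R_1-t\}>R_0$ from $C(t)$. Likewise, $\partial B_0(t)$ has a point at distance $|t-R_0|<R_1$ from $O$. Both points lie on the great circle traced by $C$. Hence $\Omega(t)$ is admissible and satisfies (i) and (ii). The set $\Omega(T)$ is either $B_1$ or the exterior of $B_0(T)$, so it is admissible too.

The proof of Proposition \ref{mono} applies word for word, $Z$ being a hemisphere. We conclude as for Theorem \ref{main}, using Proposition \ref{gensphere}. For $0<t<T$, the linear functions that vanish at $O$ and $C(t)$ are again spanned by $x_2,\dots,x_n$.
\end{proof}

\begin{remark}\label{hyp}
In the hyperboloid model of $\Hyp^n$, Lemma \ref{bochner} holds with $\kappa=-1$, but Proposition \ref{concave} fails already for large balls. For a ball about $(1,0,\dots,0)$ one has $g=G(x_0)$, with
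$$(x_0^2-1)G''+mx_0G'+\mu G=0,$$
where $m=n+2$ and $\mu$ is the first eigenvalue of the ball of the same radius in $\Hyp^m$. Hence
$$(\log G)''(1)=\frac{\mu(m^2-2\mu)}{m^2(m+2)}.$$
This is positive for large radii, since $\mu\to(m-1)^2/4$. We leave open whether Theorem \ref{main} holds in $\Hyp^n$.
\end{remark}

\end{document}
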